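\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C}\nc{\BP}{\mathbb P}\nc{\BZ}{\mathbb Z}
\nc{\BV}{\mathbb V}\nc{\BG}{\mathbb G}
\nc{\fa}{\mathfrak a}\nc{\fb}{\mathfrak b}\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}\nc{\fk}{\mathfrak k}\nc{\fn}{\mathfrak n}
\nc{\fp}{\mathfrak p}\nc{\fZ}{\mathfrak Z}
\nc{\hg}{\widehat{\fg}}\nc{\hn}{\widehat{\fn}}\nc{\hb}{\widehat{\fb}}
\nc{\cg}{\check{\fg}}\nc{\cn}{\check{\fn}}\nc{\cb}{\check{\fb}}
\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\CI}{\mathcal I}
\nc{\CM}{\mathcal M}\nc{\CO}{\mathcal O}\nc{\CV}{\mathcal V}
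\nc{\D}{\mathcal D}\nc{\bI}{\mathbf I}\nc{\Ppi}{\mathbf\Pi}
\nc{\sF}{\mathsf F}\nc{\sG}{\mathsf G}\nc{\cox}{\mathsf c}
\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}\nc{\Ext}{\on{Ext}}
\nc{\Sym}{\on{Sym}}\nc{\gr}{\on{gr}}\nc{\Sh}{\on{Sh}}
\nc{\Spec}{\on{Spec}}\nc{\QCoh}{\on{QCoh}}\nc{\Fun}{\on{Fun}}
\nc{\crit}{{\on{crit}}}\nc{\nilp}{{\on{nilp}}}
\nc{\Op}{\on{Op}_{\cg}}\nc{\nOp}{\on{Op}^{\nilp}_{\cg}}
\nc{\md}{\text{--}\mathrm{mod}}\nc{\ppart}{(\!(t)\!)}

\begin{document}
\renewcommand{\thepart}{\Roman{part}}

\title[Nilpotent opers and a Heisenberg degeneration]
{Critical level modules, nilpotent opers and a Heisenberg degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\hg_\crit$ be the affine Kac-Moody algebra of a complex simple Lie
algebra $\fg$, taken at the critical level. Feigin and Frenkel identified
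the center of its completed enveloping algebra with the functions on the
space of opers for the Langlands dual Lie algebra $\cg$. One may therefore
hope to describe categories of $\hg_\crit$-modules by sheaves on spaces of
opers. The main theorem of the paper \cite{FG2} of Frenkel and Gaitsgory is
a description of this kind. Our purpose is to give a short algebraic proof
of it.

\ssec{}
The theorem has a finite-dimensional prototype, due to Soergel. Let $\Pi$
be the projective cover of the simple Verma module in the principal block
of category $\CO$. Its endomorphism algebra is the coinvariant algebra
$h_0$ of the Weyl group. The functor $\Hom(\Pi,\cdot)$ identifies
$h_0$-modules with the quotient of the block by the remaining simple
modules.

In the affine setting one takes $\hg_\crit$-modules supported on the scheme
$\nOp$ of opers with nilpotent singularity, and imposes integrability for
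the pro-unipotent radical $I^0$ of the Iwahori subgroup. Dividing by the
partially integrable modules, Frenkel and Gaitsgory obtain a t-exact
equivalence
\begin{equation}\label{intro eq}
{}^fD^b(\hg_\crit\md_\nilp)^{I^0}\simeq
D^b\bigl(\QCoh(\Spec(h_0)\times\nOp)\bigr).
\end{equation}
It is given by maps from the module $\Ppi$ induced from $\Pi$.

Their proof transfers the computation of Exts from $\Ppi$ to the affine
Grassmannian. It uses Wakimoto modules and Miura opers, the renormalized
enveloping algebra, the Beilinson-Drinfeld description of sections of
spherical D-modules, a geometric Casselman-Shalika formula, and Ext
computations of Arkhipov-Bezrukavnikov-Ginzburg and Frenkel-Teleman.

We use none of these. Beyond textbook material, our inputs are the
Feigin-Frenkel theorem, Soergel's theorem on $\End(\Pi)$, and Kostant's
theorem on the differentials of invariant polynomials. They are stated in
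Sects.~\ref{center} and \ref{fd input}. No result of \cite{FG2} is assumed.

\ssec{}
The idea can be seen in a toy model. Take creation and annihilation
operators whose commutators are given by a pairing. If the pairing is
non-degenerate, then taking vacuum vectors is exact on modules where the
annihilation operators are locally nilpotent. This is Kashiwara's lemma. If
the pairing has a radical, exactness holds for those modules on which the
annihilation operators in the radical vanish. The creation operators in the
radical then become endomorphisms of the Fock module.

The affine algebra degenerates to a family of such models. Give weight $2$
to $\fg$ and weight $1$ to $\fg t^m$ for $m\ne0$. In the associated graded
algebra $\fg$ is central, and at a point $\xi\in\fg^*$ the only non-zero
brackets are $[xt^m,yt^{-m}]=\xi([x,y])$. For regular $\xi$, Kostant's
theorem says that the radical is spanned by the symbols of the non-zero
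modes of the Segal-Sugawara operators. Partially integrable modules are
invisible at regular points. This proves the abelian form of
\eqref{intro eq}.

For the derived form we show that the category
$D^b(\hg_\crit\md_\nilp)^{I^0}$ is the bounded derived category of its
heart, already before taking the quotient. This is the bounded form of a
conjecture made in \cite[Sect.~5.2]{FG2}. It follows from the exactness of
Koszul complexes.

\ssec{}
The module $\Ppi$ and the pair of adjoint functors attached to it come from
\cite{FG2}. So does Proposition~\ref{acyclic}(1), which appears in another
form in Sects.~7.2 and 23 there.

Leading terms of higher Sugawara operators were used by Hayashi \cite{H}
and Goodman-Wallach \cite{GW} to study generic Verma modules. Our
filtration arguments are modeled on the proofs of Kashiwara's lemma and of
Skryabin's theorem \cite{GG}. A different version of Kashiwara's lemma at
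the critical level appears in \cite{FG1}. The closest relative of
Theorem~\ref{generic} is the computation by Arakawa and Fiebig \cite{AF} of
anti-dominant multiplicities in restricted Verma modules, which uses
Drinfeld-Sokolov reduction.

Lemma~\ref{regular} is known. It is due to Eisenbud-Frenkel \cite{EF} for
$\fg[[t]]$, and the Iwahori case is the flatness theorem in \cite{BKV}. We
include a short proof by Ginzburg's method \cite{Gi} for the global
nilpotent cone.

Broader equivalences have been obtained since \cite{FG2}: the description
by Miura opers \cite{FG3}, its abelian form for a fixed central character
\cite{BL}, Raskin's affine Skryabin theorem \cite{R}, and Nam's Iwahori
fundamental local equivalence \cite{N}. These rely on D-modules on loop
groups or their flag varieties, and we do not use them.

\ssec{}
The paper has three parts. Part I states the main theorem and reduces it to
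Theorems~\ref{abelian} and \ref{derived}. Part II proves these two theorems,
independently of each other. Part III is an appendix recalling the
equations of $\nOp$.

Unadorned tensor products are over $\BC$. We identify quasi-coherent
sheaves on an affine scheme with modules. Section numbers in \cite{FG2}
refer to the version of November 2005.

\part{Categories of representations}

In this Part we fix the setting, state the theorem, and carry out the
formal portion of its proof.

\section{Definition of categories}

\ssec{}\label{center}
Let $\fg=\fn^-\oplus\fh\oplus\fn$ have rank $\ell$. Put
$\fb=\fh\oplus\fn$, and let $\CI$ index the simple roots of $\fg$. Set
\[
\fk_k=t^k\fg[t],\quad \fk=\fk_1,\quad \fk^-=t^{-1}\fg[t^{-1}],\quad
\hn=\fn+\fk,\quad \hb=\fb+\fk,\quad \hn^-=\fn^-+\fk^-.
\]
Let $U$ be the algebra generated by elements $x_m=xt^m$, with $x\in\fg$ and
$m\in\BZ$, subject to
\[
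[x_m,y_n]=[x,y]_{m+n}+m\,\delta_{m,-n}\,\kappa_\crit(x,y).
\]
Here $\kappa_\crit$ is $-\frac12$ times the Killing form. We grade
$U=\bigoplus U_n$ by $\deg x_m=m$. A $U$-module is \emph{discrete} if every
vector is killed by some $\fk_k$. Such modules form the category
$\CM=\hg_\crit\md$.

An oper on the punctured disc $\D^\times$ has a unique canonical form
\cite{DS}
\[
\partial_t+p_{-1}+\sum_{i=1}^\ell v_i(t)\,p_i .
\]
Here $p_{-1}$ is the negative principal nilpotent of $\cg$. The $p_i$ are a
basis of the centralizer of the opposite member of the principal
$\mathfrak{sl}_2$-triple, and $p_i$ has principal degree $d_i-1$. We use
the Feigin-Frenkel theorem in the following form (\cite{FF};
\cite[Sect.~4.3]{F}).

\begin{thm}\label{FF}
The center of the completion $\varprojlim U/U\fk_k$ is isomorphic to
$\Fun(\Op(\D^\times))$. Define central elements $S_{i,n}$ by
$v_i(t)=\sum_nS_{i,n}t^{-n-d_i}$. There are free homogeneous generators
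$P_i$ of $\Sym(\fg)^\fg$, of degrees $d_i$, such that:

\smallskip\noindent{\em(a)} $S_{i,n}$ is a convergent sum of monomials
$x^1_{m_1}\cdots x^s_{m_s}$ with $m_1\le\dots\le m_s$, $\sum m_j=n$ and
$s\le d_i$.

\smallskip\noindent{\em(b)} The symbol of its part with $s=d_i$ is the
coefficient of $z^{-n}$ in the series obtained from $P_i$ by the
substitution $x\mapsto\sum_mx_mz^{-m}$.

\smallskip\noindent{\em(c)} $S_{i,0}$ kills the generator of the vacuum
module $U/U\fg[t]$.
\end{thm}

Properties (a)--(c) express that the $S_{i,n}$ are the Fourier coefficients
of the fields of the Segal-Sugawara vectors.

\ssec{}
The subscheme $\nOp\subset\Op(\D^\times)$ is defined by the equations
$S_{i,n}=0$ for $n\ge0$; see Sect.~\ref{appendix}. Thus
\[
\fZ:=\Fun(\nOp)=\BC[S_{i,-m}\mid 1\le i\le\ell,\ m>0].
\]
We grade $\fZ=\bigoplus_{n\ge0}\fZ_n$ by placing $S_{i,-m}$ in $\fZ_m$. Let
$\CC=\hg_\crit\md_\nilp$ be the category of discrete modules killed by all
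$S_{i,n}$ with $n\ge0$.

A discrete module is \emph{$I^0$-integrable} if $\hn$ acts locally
nilpotently. These modules form Serre subcategories $\CM^0\subset\CM$ and
$\CC^0\subset\CC$. All four categories are Grothendieck categories, so they
have enough injectives. As in \cite[Sect.~5.2]{FG2}, $D^b(\CC)^{I^0}$ is
the full subcategory of $D^b(\CC)$ of complexes with cohomology in $\CC^0$.
In particular, its morphisms are computed in $\CC$.

For $\iota\in\CI$ let $\fp^\iota=\hb+\mathfrak{sl}_2^\iota$. A discrete
module is \emph{$\fp^\iota$-integrable} if it is a sum of
finite-dimensional algebraic representations of the corresponding parahoric
subgroup. An object $M\in\CC^0$ is \emph{partially integrable} if it has an
exhaustive filtration by submodules $0=M^{(0)}\subset M^{(1)}\subset\cdots$
in which each successive quotient is $\fp^\iota$-integrable for some
$\iota$.

Let ${}^f\CC^0$ be the quotient of $\CC^0$ by the partially integrable
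modules. Let ${}^fD^b(\CC)^{I^0}$ be the Verdier quotient of
$D^b(\CC)^{I^0}$ by the complexes with partially integrable cohomology.
Finally, put
\[
h_0=\Sym(\fh)/(\Sym(\fh)^W_+),\qquad A=h_0\otimes\fZ .
\]

\begin{mainthm}[{\cite[Sect.~6.3]{FG2}}]\label{main}
There is a t-exact equivalence
\[
{}^fD^b(\CC)^{I^0}\simeq D^b(A\md)
=D^b\bigl(\QCoh(\Spec(h_0)\times\nOp)\bigr).
\]
On the hearts it is an equivalence ${}^f\CC^0\simeq A\md$.
\end{mainthm}

\section{The module $\Ppi$}

\ssec{}\label{fd input}
Let $\CO_0$ be the category of $\fg$-modules on which $\fn$ acts locally
nilpotently and the center of $U(\fg)$ acts as it does on the trivial
module. Each object is a union of modules of finite length. The simple
objects are the modules $L_w$ of highest weight $w\rho-\rho$, for $w\in W$,
and $L_{w_0}$ is a Verma module. We need two finite-dimensional results.

\begin{thm}[Soergel \cite{S1,S2}; see also \cite{BG}]\label{Soergel}
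The module $L_{w_0}$ has a projective cover $\Pi$ in $\CO_0$, of finite
length, and $\End(\Pi)\simeq h_0$.
\end{thm}

\begin{thm}[Kostant \cite{K}]\label{Kostant}
If $\xi\in\fg^*$ is regular, the differentials
$dP_1(\xi),\dots,dP_\ell(\xi)\in\fg$ form a basis of the stabilizer
$\fg_\xi$.
\end{thm}

Call a $\fg$-module \emph{small} if $L_{w_0}$ is not a subquotient of it.
Small modules are closed under subquotients, extensions and filtered
colimits. An object $N\in\CO_0$ is small if and only if $\Hom(\Pi,N)=0$.

\ssec{}
For a $\fg$-module $N$ set $\Delta(N)=U\otimes_{U(\fg[t])}N$, where $\fk$
acts on $N$ by zero.

\begin{lem}\label{modes}
Let $M\in\CM$.

\smallskip\noindent{\em(1)} If $k\geq1$ and $n>(k-1)d_i$, then $S_{i,n}$
kills $M^{\fk_k}$.

\smallskip\noindent{\em(2)} On $M^\fk$ the $S_{i,0}$ act by central
elements of $U(\fg)$ which generate the augmentation ideal of the center.
\end{lem}

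\begin{proof}
In (1), every monomial in Theorem~\ref{FF}(a) has $m_s\ge n/d_i>k-1$. In
(2), only the monomials with all $m_j=0$ act non-trivially. Their sum
commutes with $\fg$, has symbol $P_i$, and has no constant term by
Theorem~\ref{FF}(c).
\end{proof}

Hence $\Delta$ maps $\CO_0$ to $\CC^0$, and $M\mapsto M^\fk$ is its right
adjoint. Put $\Ppi=\Delta(\Pi)$ and, for $M\in\CC^0$,
\[
\sF(M)=\Hom(\Ppi,M)=\Hom_\fg(\Pi,M^\fk).
\]
The algebra $A=\End(\Pi)\otimes\fZ$ acts on $\Ppi$, so $\sF$ takes values
in $A\md$. It commutes with direct sums, because $\Pi$ is finitely
generated. The next two theorems are proved in Part II.

\begin{thm}\label{abelian}
The functor $\sF$ is exact on $\CC^0$, and $A\to\End(\Ppi)$ is an
isomorphism.
\end{thm}

\begin{thm}\label{derived}
The functor $D^b(\CC^0)\to D^b(\CC)^{I^0}$ is an equivalence.
\end{thm}

Together they give the vanishing theorem of \cite[Sect.~14.4]{FG2}.

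\begin{cor}
We have $\Ext^p_\CC(\Ppi,M)=0$ for all $M\in\CC^0$ and $p>0$.
\end{cor}

\ssec{Proof of Main Theorem \ref{main}}
We first identify the kernel of $\sF$.

\begin{lem}\label{kernel}
An object $M\in\CC^0$ is partially integrable if and only if $\sF(M)=0$.
\end{lem}

\begin{proof}
The Chevalley generator $f_\iota$ acts injectively on $L_{w_0}$ and locally
nilpotently on any $\fp^\iota$-integrable module. So a partially integrable
module is small, and $\sF$ kills it.

Conversely, let $\sF(M)=0$. In any discrete module, the largest
$\fp^\iota$-integrable subspace is a $U$-submodule. Choose a sequence
$(\iota_j)$ in which every element of $\CI$ occurs infinitely often. Define
$M^{(j+1)}/M^{(j)}$ to be the largest $\fp^{\iota_j}$-integrable submodule
of $M/M^{(j)}$, starting from $M^{(0)}=0$. Put $M'=\bigcup M^{(j)}$.

Suppose $M'\ne M$. Then $(M/M')^\fk$ contains some $L_w$. By exactness
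$\sF(M/M')=0$, so $w\ne w_0$. The highest weight vector of $L_w$ therefore
generates an integrable $\fp^\iota$-module for some $\iota$. Lift this
vector to $v\in M$. The module $X=U(\fp^\iota)v$ is Noetherian, since
$\fp^\iota$ acts on it through a finite-dimensional quotient. Hence
$X\cap M'=X\cap M^{(j)}$ for all large $j$. Taking such a $j$ with
$\iota_j=\iota$ gives $v\in M^{(j+1)}$, a contradiction.
\end{proof}

The functor $\sF$ has the left adjoint $\sG(L)=\Ppi\otimes_AL$. The functor
$\sF\sG$ is right exact, commutes with direct sums, and sends $A$ to $A$.
So the unit $L\to\sF\sG(L)$ is always an isomorphism. Consequently $\sF$
turns the counit $\sG\sF(M)\to M$ into an isomorphism. By
Lemma~\ref{kernel}, the counit has partially integrable kernel and
cokernel.

By Theorem~\ref{derived}, ${}^fD^b(\CC)^{I^0}$ is the quotient of
$D^b(\CC^0)$ by the complexes that $\sF$ makes acyclic. Apply $\sF$ and
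$\sG$ to bounded complexes term by term. Then $\sF$ descends to a functor
${}^fD^b(\CC)^{I^0}\to D^b(A\md)$. If $L^\bullet$ is acyclic, so is
$\sF\sG(L^\bullet)$, and hence $\sG(L^\bullet)$ vanishes in the quotient.
Thus $\sG$ descends as well. The unit and counit are isomorphisms between
the descended functors, which are therefore mutually inverse.

Since $\sF$ commutes with taking cohomology, the equivalence is t-exact.
The same unit and counit give ${}^f\CC^0\simeq A\md$. \qed

\part{Proofs of Theorems \ref{abelian} and \ref{derived}}

In Sect.~\ref{sec abelian} we degenerate $U$ to a family of Heisenberg
algebras. In Sect.~\ref{sec derived} we compare injective resolutions in
$\CC^0$ and in $\CC$.

\section{The Heisenberg degeneration}\label{sec abelian}

\ssec{}
For a $\fg$-module $N$ we have $\Delta(N)=\bigoplus_{n\ge0}\Delta_n(N)$,
where $\Delta_n(N)=U(\fk^-)_{-n}\otimes N$. Define the coinduced module
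$\nabla(N)=\bigoplus_{n\ge0}\nabla_n(N)$ as follows. An element of
$\nabla_n(N)$ is a linear map $\phi:U_n\to N$ such that
\[
\phi(x_0u)=x\phi(u),\qquad \phi(x_mu)=0\quad(m<0).
\]
The action is $(x_m\phi)(u)=\phi(ux_m)$. By the PBW theorem,
$\nabla_n(N)=\Hom_\BC(U(\fk)_n,N)$.

In both modules $x_m$ lowers the index $n$ by $m$, so both are discrete.
The identifications $\Delta_0(N)=N=\nabla_0(N)$ extend to the Shapovalov
map $\Sh:\Delta(N)\to\nabla(N)$.

Consider the following complexes of $\fg$-modules:
\begin{gather}
0\to\fZ_n\otimes N\to\Delta_n(N)\xrightarrow{(x_m)}
\bigoplus_{m=1}^n\Hom_\BC(\fg,\Delta_{n-m}(N)),\label{first}\\
\Delta_n(N)\xrightarrow{\ \Sh\ }\nabla_n(N)\xrightarrow{(S_{i,m})}
\bigoplus_{i=1}^\ell\bigoplus_{m=1}^n\nabla_{n-m}(N).\label{second}
\end{gather}
The first is a complex because $\fZ$ is central. The second is a complex
because $S_{i,m}$ kills $\Delta(N)$ for $m>0$, by Lemma~\ref{modes}(1).

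\begin{thm}\label{generic}
Let $N\in\CO_0$. The cohomology of \eqref{first} at $\fZ_n\otimes N$ and at
$\Delta_n(N)$ is small. The cohomology of \eqref{second} at $\nabla_n(N)$
is small.
\end{thm}

We first derive Theorem~\ref{abelian} from this.

\ssec{Proof of Theorem \ref{abelian}}
By \eqref{first}, the map $\fZ\otimes\Pi\to\Ppi^\fk$ in $\CO_0$ has small
kernel and cokernel. Applying $\Hom(\Pi,\cdot)$ gives $A\simeq\End(\Ppi)$.

To prove exactness, filter each $M\in\CC^0$ by the $\fg$-submodules
\[
M_n=\{v\in M\mid U_dv=0\text{ for all }d>n\}.
\]
By the PBW theorem, $M_n$ consists of the vectors killed by $U(\fk)_d$ for
all $d>n$. So the filtration is exhaustive, $M_{-1}=0$, and $M_0=M^\fk$.
Since $x_mM_n\subset M_{n-m}$, the space $\gr M$ is a discrete $U$-module.
The operators $S_{i,m}$ with $m>0$ vanish on it.

For $v\in M_n$ let $\sigma(v)$ be the map $U_n\to M_0$, $u\mapsto uv$. This
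defines an injective homomorphism of $U$-modules
\[
\sigma:\gr M\hookrightarrow\nabla(M_0),
\]
which is the identity in degree $0$. In particular, $\fh$ acts locally
finitely on $M$ with integral generalized weights. So $\CC^0$ is also the
category of $I$-monodromic objects considered in \cite{FG2}.

Now let $0\to M'\to M\to M''\to0$ be exact in $\CC^0$. Since $\Pi$ is
projective in $\CO_0$, it suffices to show that $M_0\to M''_0$ has small
cokernel. This cokernel is $T/(M'+M_0)$, where
\[
T=\{v\in M\mid\fk v\subset M'\}.
\]
Put $T_n=T\cap M_n$. Then $T_0=M_0$, and it suffices to show that
$T_n/(T_{n-1}+M'_n)$ is small for each $n>0$.

For $v\in T_n$ we have $U(\fk)_nv\subset M'\cap M_0=M'_0$. Hence $\sigma$
embeds $T_n/T_{n-1}$ into $\nabla_n(M'_0)$, and the image is killed by the
$S_{i,m}$ with $m>0$. On the other hand, $\sigma(\gr M')$ is a submodule of
$\nabla(M'_0)$ containing $\nabla_0(M'_0)$, so it contains the image of
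$\Sh$. Therefore $T_n/(T_{n-1}+M'_n)$ is a subquotient of the middle
cohomology of \eqref{second} for $N=M'_0$, and is small. \qed

\ssec{Proof of Theorem \ref{generic}}
Both complexes commute with filtered colimits in $N$, so we may assume that
$N$ is finitely generated.

Filter $U$ by giving $x_0$ weight $2$ and $x_m$ weight $1$ for $m\ne0$. The
bracket of two generators has weight less than the sum of their weights,
except for the term $[x,y]_0$ in $[x_m,y_{-m}]$ with $m\ne0$. By the PBW
theorem, $\gr U=U(\fa)$. Here $\fa$ is the vector space $\fg[t,t^{-1}]$
whose only non-zero brackets are
\[
[x_m,y_{-m}]=[x,y]_0\qquad(m\ne0).
\]
In particular, $\Sym(\fg)$ is central in $\gr U$.

Let $m\ne0$. Every monomial of $S_{i,m}$ contains a non-zero mode, so has
weight at most $2d_i-1$. Equality holds exactly for the monomials of length
$d_i$ with a single non-zero mode. By Theorem~\ref{FF}(b), the symbol of
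$S_{i,m}$ is therefore
\begin{equation}\label{symbol}
\sum_a\frac{\partial P_i}{\partial x^a}\cdot x^a_m\in\Sym(\fg)\cdot\fg t^m,
\end{equation}
where $(x^a)$ is a basis of $\fg$. Only finitely many monomials of
$S_{i,m}$ act on a given $\Delta_n(N)$ or $\nabla_n(N)$, so no question of
convergence arises.

Choose a finite-dimensional $\fb$-stable subspace $N'$ generating $N$, and
filter $N=U(\fg)N'$ by weight. Then $\gr N$ is a finitely generated
$\Sym(\fg)$-module supported on $\fb^\perp\subset\fg^*$. Give
$\Delta_n(N)$ the tensor product filtration and $\nabla_n(N)$ the Hom
filtration. Give $S_{i,m}$ weight $2d_i-1$ in $\fZ$, and shift the
summands of the last terms of \eqref{first} and \eqref{second} by the
weights of the operators that map to them. Both complexes are now filtered.
Their terms carry good filtrations as $\fg$-modules, with degrees doubled.

By the PBW theorem,
\[
\gr\Delta(N)=\Sym(\fk^-)\otimes\gr N,\qquad
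\gr\nabla(N)=\Sym(\fk^\vee)\otimes\gr N
\]
are the $\fa$-modules induced and coinduced from $\gr N$. Here $\fk^\vee$
is the graded dual of $\fk$. So the associated graded of each complex has
the form $Q^\bullet\otimes_{\Sym(\fg)}\gr N$, where $Q^\bullet$ is a
complex of free $\Sym(\fg)$-modules of finite rank. It is the complex
obtained for $N=U(\fg)$.

We compute the fiber of $Q^\bullet$ at a regular $\xi\in\fg^*$. Define
\[
\omega:\fk^-\to\fk^\vee,\qquad
\omega(y_{-k})(x_m)=\delta_{k,m}\,\xi([x,y]).
\]
Its kernel is $\mathfrak r^-=t^{-1}\fg_\xi[t^{-1}]$, and its image is the
annihilator of $\mathfrak r^+=t\fg_\xi[t]$. By \eqref{symbol} and
Theorem~\ref{Kostant}, the $S_{i,m}$ specialize to a basis of
$\mathfrak r^-$ for $m<0$, and to a basis of $\mathfrak r^+$ for $m>0$.

On $\Sym(\fk^-)$, an element $y\in\fk^-$ acts by multiplication, and
$x\in\fk$ acts by the derivation $y\mapsto\omega(y)(x)$. The common kernel
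of these derivations is $\Sym(\mathfrak r^-)$, onto which $\fZ$ maps
isomorphically. So the fiber for \eqref{first} is exact at the two stated
terms.

On $\Sym(\fk^\vee)$, an element $y\in\fk^-$ acts by multiplication by
$\omega(y)$, and $x\in\fk$ acts by the directional derivative. Hence $\Sh$
specializes to $\Sym(\omega)$. Its image $\Sym(\on{im}\omega)$ is the
common kernel of the derivatives along $\mathfrak r^+$. So the fiber for
\eqref{second} is exact in the middle.

A complex of finite free modules whose fiber at $\xi$ is exact at some term
is split exact at that term near $\xi$. It therefore stays exact there
after tensoring with $\gr N$. If $H$ is one of the cohomology modules in
the theorem, then $\gr H$ is a subquotient of the corresponding cohomology
of $Q^\bullet\otimes_{\Sym(\fg)}\gr N$. Thus the associated variety of $H$
contains no regular point. The associated variety of the Verma module
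$L_{w_0}$ is $\fb^\perp\simeq\fn$, which does contain regular points. So
$H$ is small. \qed

\section{Comparison of derived categories}\label{sec derived}

\ssec{}
For $M\in\CM$ consider the Koszul complex
\[
K(M)=\Lambda(\epsilon_{i,n}\mid n\ge0)\otimes M,\qquad
d=\sum_{i,\,n\ge0}\epsilon_{i,n}\otimes S_{i,n}.
\]
By Lemma~\ref{modes}(1), the sum is finite on each vector. The functor $K$
is exact in $M$, and $M^S:=H^0K(M)$ is the largest submodule of $M$ lying
in $\CC$.

\begin{prop}\label{acyclic}
Let $E$ be injective in $\CM$, let $J$ be injective in $\CM^0$, and let
$p>0$. Then:

\smallskip\noindent{\em(1)} $H^pK(E)=0$.

\smallskip\noindent{\em(2)} $H^pK(J)=0$.

\smallskip\noindent{\em(3)} $\Ext^p_\CM(X,J)=0$ for all $X\in\CM^0$.
\end{prop}

\ssec{Proof of Theorem \ref{derived}}
Let $J$ be injective in $\CM^0$, and choose an injective resolution
$J\to E^\bullet$ in $\CM$. By (1) and (2), $J^S\to(E^\bullet)^S$ is again a
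resolution. Its terms are injective in $\CC$, since $M\mapsto M^S$ is right
adjoint to the exact inclusion $\CC\subset\CM$. For $X\in\CC^0$ and $p>0$
we obtain from (3) that
\[
\Ext^p_\CC(X,J^S)=H^p\Hom(X,E^\bullet)=\Ext^p_\CM(X,J)=0.
\]

The modules $J^S$ are injective in $\CC^0$, and every object of $\CC^0$
embeds in one of them. Resolutions by such modules thus compute both
$\Ext_{\CC^0}$ and $\Ext_\CC$, so these agree on $\CC^0$. By induction on
the length of complexes, $D^b(\CC^0)\to D^b(\CC)$ is fully faithful with
essential image $D^b(\CC)^{I^0}$. \qed

\ssec{}
The proof of Proposition~\ref{acyclic} rests on a dimension estimate.
Identify $\fg^*$ with $\fg$, and for $\xi(z)\in\fg[[z]]$ write
$P_i(\xi(z))=\sum_{n\ge0}P_{i,n}(\xi)z^n$.

\begin{lem}\label{regular}
Any finite set of the $P_{i,n}$ is a regular sequence of functions on
$\fb+z\fg[[z]]$, and also on $\fg[[z]]$.
\end{lem}

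\begin{proof}
Fix $D$, and let $\CV$ be the space of $\xi\in\fg[z]$ of degree at most $D$
with $\xi(0)\in\fb$. Its dimension is $D\dim\fg+\dim\fb$. The $P_{i,n}$
with $0\le n\le Dd_i$ are $D\dim\fb+\ell$ in number, since
$\sum d_i=\dim\fb$. The difference of these two numbers is $(D+1)\dim\fn$.
We will show that each component $Y$ of their common zero locus in $\CV$
satisfies
\begin{equation}\label{bound}
\dim Y\le(D+1)\dim\fn .
\end{equation}

This suffices. It shows that these homogeneous polynomials form a regular
sequence on $\CV$, and hence so does any subset of them. For $n\le D$ the
function $P_{i,n}$ depends only on $\xi$ modulo $z^{D+1}$, which gives the
first assertion. The second follows, since the codimension of a cone cannot
increase when we intersect it with a linear subspace and measure inside
that subspace.

To prove \eqref{bound}, let $\CB$ be the flag variety. The generic point of
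$Y$ is a nilpotent element of $\fg$ over the field $\BC(Y)(z)$. By the
Jacobson-Morozov theorem, and since $\fg$ is split, it lies in the
nilradical of a Borel subalgebra defined over that field. As $\CB$ is
proper, after replacing $Y$ by a dense open subset we get a morphism
$\varphi:Y\times\BP^1\to\CB$ with
\[
\xi(z)\in\fn_{\varphi(\xi,z)}=T^*_{\varphi(\xi,z)}\CB .
\]
Shrink $Y$ further, so that it is smooth and $\varphi(Y\times\{0\})$ lies
in one orbit of the Borel subgroup $B$ with Lie algebra $\fb$.

Let $v$ be a tangent vector to $Y$ at $\xi$. Then
$f(z)=\langle\xi(z),\partial_v\varphi(\xi,z)\rangle$ is a polynomial of
degree at most $D$. We have $f(0)=0$, because $\xi(0)\in\fn=\fb^\perp$ and
$\partial_v\varphi(\xi,0)$ is tangent to a $B$-orbit. Fix distinct non-zero
points $a_0,\dots,a_D\in\BC$. Lagrange interpolation gives non-zero
constants $c_j$, depending only on these points, with
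$\sum c_jf(a_j)=f(0)=0$. This says that the injective morphism
\[
Y\to(T^*\CB)^{D+1},\qquad
\xi\mapsto\bigl(\varphi(\xi,a_j),\,c_j\xi(a_j)\bigr)_j
\]
pulls the Liouville form back to zero. Its image is therefore isotropic,
which proves \eqref{bound}.
\end{proof}

\ssec{Proof of Proposition \ref{acyclic}}
We use the following fact repeatedly. A complex with an exhaustive
increasing filtration that is bounded below is exact in every degree in
which its associated graded is exact.

\medskip\noindent{\em Part (1).}
Put $\BV_k=U/U\fk_k$ for $k\ge1$, so that $\Hom(\BV_k,E)=E^{\fk_k}$. Let
$K_\bullet(\BV_k)$ be the Koszul chain complex of the endomorphisms
$S_{i,n}$ of $\BV_k$ with $0\le n\le(k-1)d_i$. By Lemma~\ref{modes}(1),
$K(E)$ is the increasing union of the complexes $\Hom(K_\bullet(\BV_k),E)$.
As $E$ is injective, it suffices to show that $K_\bullet(\BV_k)$ is exact
in positive degrees.

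For the usual PBW filtration, $\gr\BV_k$ is the polynomial algebra on the
$x_m$ with $m<k$. By Theorem~\ref{FF}(b), the symbol of $S_{i,n}$ is
$P_{i,(k-1)d_i-n}$, evaluated on the series $\sum_{j\ge0}x_{k-1-j}z^j$.
These symbols form a regular sequence by Lemma~\ref{regular}.

\medskip\noindent{\em Part (2).}
We now use the principal grading of $U$. For $x$ of $\fh$-weight $\alpha$,
the element $x_m$ has principal degree $\on{ht}(\alpha)+\cox m$, where
$\cox$ is the Coxeter number. Thus $S_{i,n}$ has principal degree $\cox n$.

Let $\bI_r$ be the left ideal of $U$ generated by the homogeneous elements
of principal degree at least $r$. Let $U(\hn)^r$ be the part of $U(\hn)$ of
principal degree $r$. By the PBW theorem,
\[
\BG_r:=\bI_r/\bI_{r+1}\simeq(U/U\hn)\otimes U(\hn)^r
\]
is a finite sum of copies of $U/U\hn$. The modules $U/\bI_r$ lie in
$\CM^0$, and every object of $\CM^0$ is a quotient of a direct sum of them.

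For $n\ge0$, the central element $S_{i,n}$ induces maps
$\BG_r\to\BG_{r+\cox n}$. Let $K_\bullet(\BG)$ be the Koszul chain complex
of all these endomorphisms of $\BG=\bigoplus_r\BG_r$. It is graded by $r$,
if the generator corresponding to $S_{i,n}$ is given degree $\cox n$.

We claim that $K_\bullet(\BG)$ is exact in positive homological degrees.
For the usual PBW filtration, $\gr\BG=\Sym(\hn^-)\otimes\Sym(\hb)$. In a
monomial of the symbol of $S_{i,n}$, the factors from $\hn$ have total
principal degree at least $\cox n$. Equality holds exactly when there is no
factor from $\hn^-$, and only such monomials contribute to the map
$\BG_r\to\BG_{r+\cox n}$. So $S_{i,n}$ acts on $\gr\BG$ by the symbol of
Theorem~\ref{FF}(b) with $\hn^-$ set to zero. This is $P_{i,n}$, viewed as
a function on $\hb^*\simeq\fb^-+z\fg[[z]]$. The claim follows from
Lemma~\ref{regular} for the opposite Borel subalgebra $\fb^-$.

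The subspaces $J_r=\Hom(U/\bI_{r+1},J)$, $r\ge0$, exhaust $J$. Since $J$ is
injective in $\CM^0$,
\begin{equation}\label{gr J}
J_r/J_{r-1}=\Hom(\BG_r,J)=\Hom_\BC(U(\hn)^r,J^{\hn}).
\end{equation}
We have $S_{i,n}J_r\subset J_{r-\cox n}$. So $K(J)$ is filtered, with
$\epsilon_{i,n}$ in degree $\cox n$. Its $r$-th graded piece is
$\Hom(K_\bullet(\BG)_r,J)$. This is exact in positive degrees, by the claim
and the injectivity of $J$.

\medskip\noindent{\em Part (3).}
For $M\in\CM$ let $C(M)=\Lambda(\hn^\vee)\otimes M$ be the continuous
Chevalley complex, where $\hn^\vee$ is the graded dual of $\hn$. It
computes $\Ext^\bullet_\CM(U/U\hn,M)$. Indeed, it is exact in $M$ and has
the right $H^0$. For $E$ injective it is the union of the Chevalley
complexes of the injective $\hn/\fk_k$-modules $E^{\fk_k}$, and so has no
higher cohomology.

Filter $C(J)$ by the $J_r$ and the grading of $\hn^\vee$. By \eqref{gr J},
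its associated graded is the graded Hom from the standard resolution
$U(\hn)\otimes\Lambda(\hn)$ of the trivial module into $J^{\hn}$. Hence
$C(J)$ has no higher cohomology. This proves (3) for $X=U/U\hn$, and
therefore for direct sums of the modules $U/\bI_r$.

In general, choose an exact sequence $0\to X'\to Y\to X\to0$ with $Y$ such
a direct sum. The map $\Hom(Y,J)\to\Hom(X',J)$ is surjective, so
$\Ext^1_\CM(X,J)=0$. For $p>1$ we have
$\Ext^p_\CM(X,J)\simeq\Ext^{p-1}_\CM(X',J)$, and we conclude by induction
on $p$. \qed

\medskip
This completes the proof of Main Theorem~\ref{main}.

\part{Appendix}

This Part only matches our equations for $\nOp$ with its definition by
connections. The statement is due to Frenkel and Gaitsgory
\cite[Sects.~2.4--2.7]{FG2}, and the proof is a variant of theirs.

\section{Opers with nilpotent singularities}\label{appendix}

\ssec{}
All series below have coefficients in an arbitrary commutative
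$\BC$-algebra. Put $\delta=\partial_t+p_{-1}$ and
$L=\check\fh[[t]]\oplus t^{-1}\cn[[t]]$. Once the negative simple root
components have been normalized by the torus, an oper with nilpotent
singularity is by definition an orbit of the gauge group $\exp(\cn[[t]])$
in $\delta+L$.

\begin{lem}
Passing to the canonical form identifies these orbits with the opers for
which each $v_i(t)$ has a pole of order less than $d_i$.
\end{lem}

\begin{proof}
Let $\cg_d$ be the part of $\cg$ of principal degree $d$, and give
$t^j\cg_d$ degree $j+d$. Then $\delta$ has degree $-1$. Let
$L'\subset\cb\ppart$ be the part of degree $\ge0$, and let
$\fn'\subset\cn\ppart$ be the part of degree $\ge1$. The group $\exp(\fn')$
preserves $\delta+L'$. The usual reduction to canonical form, by induction
on $d$, takes place inside this group. So the $\exp(\fn')$-orbits in
$\delta+L'$ correspond to the canonical forms with $\sum v_ip_i\in L'$.
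These are the opers in the lemma.

It remains to show that each such orbit meets $\delta+L$ in exactly one
$\exp(\cn[[t]])$-orbit. Consider the map
\[
\on{ad}\delta:\fn'/\cn[[t]]\to L'/L .
\]
Its source is the sum of the $t^j\cg_d$ with $1-d\le j\le-1$, and its
target is the sum of those with $-d\le j\le-2$. The map is bijective,
because $\partial_t$ is bijective between these sums and $\on{ad}p_{-1}$
lowers $d$.

If $u\in\fn'$ has lowest component $u_k$, of degree $k$, then $\exp(u)$
changes an element of $\delta+L'$ by $[u_k,\delta]$ plus terms of degree at
least $k$. By surjectivity and induction on $k$, every orbit meets
$\delta+L$. An element of $\exp(\fn')$ outside $\exp(\cn[[t]])$ can be
written as $\exp(u)g$, with $g\in\exp(\cn[[t]])$ and $u_k\notin\cn[[t]]$.
By injectivity, it moves every point of $\delta+L$ out of $\delta+L$.
\end{proof}

In the notation of Theorem~\ref{FF}, the pole condition reads $S_{i,n}=0$
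for all $n\ge0$.

\begin{thebibliography}{BKV}

\bibitem[AF]{AF} T. Arakawa and P. Fiebig, {\em On the restricted Verma
modules at the critical level}, Trans. Amer. Math. Soc. {\bf 364} (2012);
arXiv:0812.3334.

\bibitem[BG]{BG} A. Beilinson and V. Ginzburg, {\em Wall-crossing functors
and D-modules}, Represent. Theory {\bf 3} (1999).

\bibitem[BL]{BL} R. Bezrukavnikov and Q. Lin, {\em Highest weight modules
at the critical level and noncommutative Springer resolution},
arXiv:1108.1906.

\bibitem[BKV]{BKV} A. Bouthier, D. Kazhdan and Y. Varshavsky, {\em Perverse
sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv.
Math. {\bf 408} (2022); arXiv:2003.01428.

\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, {\em Lie algebras and
equations of Korteweg-de Vries type}, J. Soviet Math. {\bf 30} (1985).

\bibitem[EF]{EF} D. Eisenbud and E. Frenkel, Appendix to M. Musta\c{t}\u{a},
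{\em Jet schemes of locally complete intersection canonical singularities},
Invent. Math. {\bf 145} (2001).

\bibitem[FF]{FF} B. Feigin and E. Frenkel, {\em Affine Kac-Moody algebras
at the critical level and Gelfand-Dikii algebras}, Int. J. Mod. Phys. A
{\bf 7}, Suppl. 1A (1992).

\bibitem[F]{F} E. Frenkel, {\em Langlands correspondence for loop groups},
Cambridge University Press, 2007.

\bibitem[FG1]{FG1} E. Frenkel and D. Gaitsgory, {\em D-modules on the
affine Grassmannian and representations of affine Kac-Moody algebras}, Duke
Math. J. {\bf 125} (2004); arXiv:math/0303173.

\bibitem[FG2]{FG2} E. Frenkel and D. Gaitsgory, {\em Local geometric
Langlands correspondence and affine Kac-Moody algebras}, in: Algebraic
geometry and number theory, Progr. Math. {\bf 253} (2006);
arXiv:math/0508382.

\bibitem[FG3]{FG3} E. Frenkel and D. Gaitsgory, {\em D-modules on the
affine flag variety and representations of affine Kac-Moody algebras},
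Represent. Theory {\bf 13} (2009); arXiv:0712.0788.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, {\em Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), no. 5.

\bibitem[Gi]{Gi} V. Ginzburg, {\em The global nilpotent variety is
Lagrangian}, Duke Math. J. {\bf 109} (2001).

\bibitem[GW]{GW} R. Goodman and N. Wallach, {\em Higher-order Sugawara
operators for affine Lie algebras}, Trans. Amer. Math. Soc. {\bf 315}
(1989).

\bibitem[H]{H} T. Hayashi, {\em Sugawara operators and Kac-Kazhdan
conjecture}, Invent. Math. {\bf 94} (1988).

\bibitem[K]{K} B. Kostant, {\em Lie group representations on polynomial
rings}, Amer. J. Math. {\bf 85} (1963).

\bibitem[N]{N} T. Nam, {\em Iwahori Fundamental Local Equivalence},
arXiv:2608.04207.

\bibitem[R]{R} S. Raskin, {\em W-algebras and Whittaker categories},
Selecta Math. {\bf 27} (2021); arXiv:1611.04937.

\bibitem[S1]{S1} W. Soergel, {\em \'Equivalences de certaines cat\'egories
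de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris S\'er. I {\bf 303} (1986).

\bibitem[S2]{S2} W. Soergel, {\em Kategorie $\mathcal O$, perverse Garben
und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc.
{\bf 3} (1990).

\end{thebibliography}

\end{document}
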